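# The exact singularity of the first-passage time constant at the edge of the percolation cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yukich and Zhang showed that certain directional time constants of planar first-passage percolation with weights in $\{a,b\}$ are not three times differentiable in $p$. We determine this singularity exactly. At the singular point the time constant is differentiable once but not twice, and it leaves its minimum quadratically with an explicit coefficient. We also find the second-order behaviour of the limit shape at the ends of its flat edges, for all weight laws of finite mean with a supercritical atom at a positive minimum.

## 1. Introduction

Let $\mathcal L=\{(x,t)\in\mathbb Z^2:x+t\text{ even}\}$, with undirected edges joining $(x,t)$ to $(x\pm1,t+1)$. This is the square lattice in the coordinates of [YZ]. We call $x$ the *position* and $t$ the *level* of a vertex. The edges have i.i.d. weights with law
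$$p\,\delta_a+(1-p)G,$$
where $a>0$ and $G$ is a probability measure on $(a,\infty)$ with finite mean. Put
$$b=\inf\operatorname{supp}G,\qquad \kappa=\min(b-a,\,2a).$$
The model of [YZ] is $G=\delta_b$.

Let $T$ be the passage time and $\mu_p$ the time-constant norm. By the shape theorem [CD], $T(0,z)/\mu_p(z)\to1$ almost surely as $|z|\to\infty$. Restricting paths to $t\ge0$, as in [YZ], does not change $\mu_p(x,1)$ [Ah]. The function $x\mapsto\mu_p(x,1)$ is even, convex and at least $a$. In particular it is nondecreasing for $x\ge0$.

Edges of weight $a$ are called *open*. An *open path* uses open edges and goes up at every step. Let $r_n$ be the rightmost position on level $n$ reached by an open path from $(-\infty,0]\times\{0\}$. For $p\in(\vec p_c,1)$, where $\vec p_c$ is the oriented percolation threshold, the limits
$$\alpha(p)=\lim r_n/n,\qquad \sigma(p)^2=\lim \operatorname{Var}(r_n)/n$$
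exist and are positive [D, K]. They are smooth in $p$ by Lemma 1 below. Moreover $\alpha'\ge2$ by [D, p. 1006, (12)]. As in [YZ], for $p_0\in(\vec p_c,1)$ put
$$f_{p_0}(p)=\mu_p(\alpha(p_0),1).$$

### Previous results

Durrett and Liggett [DL] found the flat edge of the limit shape. Marchand [Mc] showed that $\mu_p(x,1)=a$ exactly when $|x|\le\alpha(p)$. Thus $f_{p_0}=a$ on $[p_0,1]$.

For $b>a$ and $p$ slightly below $p_0$, Yukich and Zhang [YZ] proved
$$f_{p_0}(p)\ge a+\frac{c\,(p_0-p)^2}{\log(1/(p_0-p))}.$$
They deduced that $f_{p_0}$ is not three times differentiable at $p_0$. In the other direction, Auffinger and Damron [AD] proved that $\mu_p(\alpha(p)+\varepsilon,1)=a+o(\varepsilon)$ for fixed $p$. To my knowledge these are the best previous bounds. The recent differentiability and strict convexity theorems of [O, JRS] concern gamma weights or last-passage percolation, and do not give second-order asymptotics at a flat edge.

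A parabolic departure from the flat edge is known in the solvable Seppäläinen–Johansson model. Ransford, Vető and Virág [RVV] show that this model converges, in its critical direction, to the Brownian web landscape. They prove that this landscape has large-scale shape $x_+^2/4t$. They conjecture the same scaling limit for directed Bernoulli first-passage percolation [RVV, Conjecture 10.3].

### New results

**Theorem A.** Let the weights take the two values $0<a<b$, and let $p_0\in(\vec p_c,1)$. As $p\to p_0$,
$$f_{p_0}(p)=a+\frac{\min(b-a,2a)\,\alpha'(p_0)^2}{4\,\sigma(p_0)^2}\,(p_0-p)_+^2+O\big(|p_0-p|^{2+1/14}\big).$$
The coefficient is positive and finite. Hence $f_{p_0}$ is differentiable at $p_0$, but not twice differentiable there.

**Theorem B.** For general $G$, uniformly for $p$ in compact subsets of $(\vec p_c,1)$,
$$\mu_p(\alpha(p)+\varepsilon,1)=a+\frac{\kappa}{4\sigma(p)^2}\,\varepsilon^2+o(\varepsilon^2)\qquad(\varepsilon\downarrow0).$$
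If $G(\{b\})>0$ or $b\ge3a$, the error is $O(\varepsilon^{2+1/14})$.

So whenever $b>a$, the boundary of the limit shape is not twice differentiable at the ends of its flat edges. The expansion in Theorem A also holds for every $G$, with error $o(|p_0-p|^2)$. When $b=a$ the quadratic term vanishes, and every exponent larger than 2 occurs.

**Theorem C.** Suppose $G((a,a+h])=h^{\theta+o(1)}$ as $h\downarrow0$, where $0<\theta<\infty$. Then, uniformly for $p$ in compact subsets of $(\vec p_c,1)$,
$$\mu_p(\alpha(p)+\varepsilon,1)-a=\varepsilon^{2+1/\theta+o(1)}.$$
Consequently $f_{p_0}(p)-a=(p_0-p)^{2+1/\theta+o(1)}$ as $p\uparrow p_0$.

These theorems also address the questions in Remarks 2 and 3 of [YZ] about general weights and about the shape at the end of the flat edge. In particular, the lower bound $c(p_0-p)/\log(1/(p_0-p))$ asked about there is false.

### Method

The rightmost point reachable with $k$ non-optimal steps behaves like a last-passage value across $k+1$ independent Brownian motions. It therefore lies near $\alpha n+2\sigma\sqrt{kn}$. For coalescing random walks this picture is due to Vető and Virág [VV], and Sarkar and Sun [SS] connected oriented percolation with the Brownian web. The same constant $2\sigma$ appears in Martin's edge asymptotics for last-passage percolation [Mt].

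Here the right edges are neither Markov nor independent, and we need $k$ proportional to $n$. Section 4 confines all paths behind well-separated barriers. Section 5 constructs matching paths from martingales whose correlations are bounded by their total gain in position. We do not use or prove convergence to the Brownian web landscape.

### Conventions

Fix a compact interval $I\subset(\vec p_c,1)$ and let $p\in I$. Constants $c,C>0$, and the meaning of "$n$ large" or "$\varepsilon$ small", depend only on $I$ unless stated otherwise. We write $\mathcal F_t$ for the σ-field of the weights between levels $0$ and $t$. Throughout,
$$s=\lceil\log^2n\rceil,$$
so powers of $n$ can be absorbed in bounds of the form $Ce^{-cs}$.

The *excess* of a path is its weight minus $a$ times its net gain in level. An upward step along an open edge has excess 0. Every other step is called a *defect*. An upward defect has excess at least $b-a$, and a downward step has excess at least $2a$. So every defect has excess at least $\kappa$.

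## 2. Oriented percolation

For $(x,t)\in\mathcal L$ and $u\ge t$, let $r_{t,u}(x)$ be the rightmost position on level $u$ reached by an open path from $(-\infty,x]\times\{t\}$. Then $r_{t,u}(x)-x$ has the law of $r_{u-t}$. A vertex *reaches level $u$* if an open path joins it to that level. It *percolates* if it starts an infinite open path.

The pointwise maximum of two open paths between the same levels is an open path. This gives:

**(P)** There is a rightmost open path from $(-\infty,x]\times\{t\}$ to level $u$. If $(x,t)$ reaches level $u$, this path starts at $(x,t)$.

Let $\zeta$ be the first level that the origin fails to reach. Let $-S$ be the rightmost percolating position in $(-\infty,0]$ on level 0. With $\alpha_*=\alpha(\min I)/2$, we have the standard estimates [D, §§10–12]
$$\mathbf P(r_u\le\alpha_*u)+\mathbf P(u\le\zeta<\infty)+\mathbf P(S>u)\le Ce^{-cu}.\tag{1}$$
They are uniform on $I$. Indeed, the first and third events are decreasing, and $\{\zeta=u\}$ implies $\{r_u<0\}$ or its mirror image.

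**Lemma 1.** The functions $\alpha$ and $\sigma$ are $C^\infty$ and positive on $(\vec p_c,1)$. For $n\ge1$ and $y\ge0$,
$$|\mathbf Er_n-\alpha n|\le C,\qquad|\operatorname{Var}r_n-\sigma^2n|\le C\sqrt n,\qquad\mathbf P(|r_n-\alpha n|>y\sqrt n)\le Ce^{-cy}.\tag{2}$$

*Proof.* We use Kuczek's renewal structure [K]. Call $t\ge0$ a *break time* if $(r_t,t)$ percolates, and list the break times as $\nu_0<\nu_1<\cdots$. Suppose $t$ is a break time. By (P), the earlier break times are exactly those $t'$ for which $(r_{t'},t')$ reaches level $t$, which is an $\mathcal F_t$-measurable condition. Also, the later right edge is that of the cluster of $(r_t,t)$. Hence the pairs
$$(\tau_i,\chi_i)=(\nu_i-\nu_{i-1},\ r_{\nu_i}-r_{\nu_{i-1}}),\qquad i\ge1,$$
are i.i.d. and independent of $(\nu_0,r_{\nu_0})$. Their law is that of $(\nu_1,r_{\nu_1})$ given that the origin percolates. Moreover $|r_t-r_{\nu_i}|\le t-\nu_i$ for $t\ge\nu_i$.

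*Tails.* Test whether $(r_0,0)$ percolates. Whenever the tested vertex does not, test the right edge on the first level that this vertex fails to reach. These levels are stopping times. By (1), $\mathbf E[e^{\lambda\zeta};\zeta<\infty]\le1-c$ for some $\lambda=\lambda(I)>0$. So $\nu_0$ has a uniform exponential tail. Starting from level 1 gives the same for $\tau_1$.

*Moments.* The law of large numbers gives $\alpha=\mathbf E\chi_1/\mathbf E\tau_1$. Put $\psi_i=\chi_i-\alpha\tau_i$, and for now define $\sigma^2=\mathbf E\psi_1^2/\mathbf E\tau_1$. This is positive, since both values $(\tau_1,\chi_1)=(1,\pm1)$ have positive probability.

Let $N=\min\{i:\nu_i\ge n\}$, a stopping time bounded by $n$, and put $\tau_0=0$. Summing over the last break time before $n$ gives
$$\mathbf P(\tau_N\ge u)\le\sum_{j\ge1}\mathbf P(\tau_1\ge\max(u,j))\le Ce^{-cu}\qquad(u\geq1).$$
With $\Psi=\sum_{i=1}^N\psi_i$ we have
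$$|r_n-\alpha n-\Psi|\le S+2\nu_0+3\tau_N,\qquad\Big|\sum_{i=1}^N\tau_i-n\Big|\le\nu_0+\tau_N.$$
Wald's identities give $\mathbf E\Psi=0$ and $\mathbf E\Psi^2=\sigma^2n+O(1)$. This proves the first two bounds in (2), and shows that the two definitions of $\sigma$ agree. The third bound follows from Doob's inequality for $\exp(\pm cn^{-1/2}\sum_{i\le j}\psi_i)$, $j\le n$.

*Smoothness* (compare [D, §14]). It suffices to show that $\mathbf E_pW$ is smooth, where $W=\phi(\nu_1,r_{\nu_1})\mathbf 1\{0\text{ percolates}\}$ and $\phi$ is a polynomial. Define $W_n$ in the same way, with "percolates" replaced everywhere by "reaches level $n$".

By (P), $W_n$ depends on the states of $O(n^2)$ edges, and it is bounded by a polynomial in $n$. It equals $W$ unless $\nu_1>n/2$, or some $(x,t)$ with $|x|\le t\le n/2$ reaches level $n$ without percolating. Hence $\mathbf E_p|W_n-W|\le Ce^{-cn}$, where $C$ may now depend on $\phi$. Differentiating the product measure gives
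$$\big|\partial_p^j\,\mathbf E_p(W_{n+1}-W_n)\big|\le(Cn^2)^j\,\mathbf E_p|W_{n+1}-W_n|.$$
For each $j$ this is summable in $n$, uniformly on $I$. ∎

Part (a) of the next lemma is a form of the exploration argument of [SS]. Part (b) is Durrett's inequality [D], which is also used in [AD].

**Lemma 2.** Fix levels $t\le u$.

(a) Let $x_0\le\dots\le x_k$ be positions on level $t$. On an enlarged probability space there are independent variables $\tilde r_j$, distributed as $r_{t,u}(x_j)$, such that $\tilde r_j=r_{t,u}(x_j)$ for all $j$ whenever the values $r_{t,u}(x_j)$ are distinct.

(b) Let $A$ be an infinite set of positions on level $t$, all smaller than $z$. Adding $z$ to $A$ increases the rightmost position reached from $A$ on level $u$ by at least 2 in expectation.

*Proof.* (a) Let $\gamma$ be the rightmost open path from $(-\infty,x_k]\times\{t\}$ to level $u$, and let $\tilde r_k$ be its final position. The event $\{\gamma=g\}$ depends only on edges with both endpoints on or to the right of $g$. Resample those edges. The resulting configuration $\tilde\omega$ has the original law and is independent of $\gamma$.

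Suppose $r_{t,u}(x_{k-1})<r_{t,u}(x_k)$. Then no open path from $(-\infty,x_{k-1}]\times\{t\}$ touches $\gamma$. So no upward edge from the cluster of this half-line is resampled, and the values $r_{t,u}(x_j)$, $j<k$, are unchanged in $\tilde\omega$. Now apply induction on $k$ in $\tilde\omega$.

(b) Write $\rho(B)$ for the rightmost position on level $u$ reached from $B$, with $\rho(B)=-\infty$ if there is none. The increase is
$$(\rho(\{z\})-\rho(A))_+\ge(\rho(\{z\})-r_{t,u}(z-2))_+=r_{t,u}(z)-r_{t,u}(z-2).$$
The right side has mean 2 by translation invariance. ∎

## 3. Last passage through a martingale array

For an array $X=(X_{ij})$ with $1\le i\le m$ and $0\le j\le k$, put
$$L_k(X)=\max_{0\le j_1\le\dots\le j_m\le k}\ \sum_{i=1}^mX_{ij_i}.$$
We apply Lindeberg's method to a smoothed maximum, as in [Ch, Su].

**Lemma 3.** Let $n\ge3$, $1\le m\le n$, $0\le k\le n$ and $v>0$. Let $X_i=(X_{i0},\dots,X_{ik})$ be martingale differences for a filtration $(\mathcal H_i)$. Suppose $\mathbf E\|X_i\|_\infty^3\le W^3$, where $W\ge\sqrt{v\log n}$. Put
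$$\delta=\sum_{i=1}^m\mathbf E\max_{j,j'}\big|\mathbf E[X_{ij}X_{ij'}\mid\mathcal H_{i-1}]-v\mathbf 1_{j=j'}\big|.$$
Then for every $\beta>0$, with a universal constant $C$,
$$\big|\mathbf EL_k(X)-2\sqrt{vmk}\big|\le C\Big(\sqrt{vm}+kW+\frac{k\log n}{\beta}+\beta\delta+\beta^2mW^3\Big).$$

*Proof.* Let $B_0,\dots,B_k$ be independent standard Brownian motions, independent of everything else. By [Ba, GTW], the variable
$$\sup_{0=u_0\le\dots\le u_{k+1}=m}\ \sum_{j=0}^k\big(B_j(u_{j+1})-B_j(u_j)\big)$$
has the law of $\sqrt m\,\lambda$. Here $\lambda$ is the top eigenvalue of a $(k+1)\times(k+1)$ GUE matrix with entries of variance 1. We have $\mathbf E\lambda=2\sqrt k+O(1)$, by [TW] and the Gaussian Poincaré bound $\operatorname{Var}\lambda\le1$.

Put $g_{ij}=\sqrt v\,(B_j(i)-B_j(i-1))$. Restricting the supremum to integer times gives $L_k(g)/\sqrt v$. Rounding the times changes the sum by at most $2k$ times the largest oscillation of any $B_j$ on an interval $[i-1,i]$. Hence
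$$|\mathbf EL_k(g)-2\sqrt{vmk}|\le C(\sqrt{vm}+kW).$$

Let $F(X)=\beta^{-1}\log\sum\exp(\beta\sum_iX_{ij_i})$, where the outer sum runs over the at most $(m+1)^k$ admissible sequences. Then $0\le F-L_k\le\beta^{-1}k\log(m+1)$.

As a function of $y$, the quantity $F(X_1,\dots,X_{i-1},y,g_{i+1},\dots,g_m)$ has the form $\beta^{-1}\log\sum_jc_je^{\beta y_j}$. The $c_j>0$ are determined by $\mathcal H_{i-1}$ and $g_{i+1},\dots,g_m$. The absolute values of the Hessian entries of this function sum to at most $2\beta$. Its third derivative in a direction $y$ is everywhere at most $8\beta^2\|y\|_\infty^3$ in absolute value.

Expand around $0$, and compare the expectations at $y=X_i$ and $y=g_i$. The linear terms have mean zero, and $\mathbf E\|g_i\|_\infty^3\le CW^3$. Summing over $i$ gives $|\mathbf EF(X)-\mathbf EF(g)|\le\beta\delta+C\beta^2mW^3$. ∎

## 4. The lower bound on the time constant

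**Lemma 4.** Let $n$ be a large perfect square. With probability at least $1-Ce^{-cs}$, the following holds for all $k\ge0$. Every path from the origin to level $n$ that stays in $0\le t\le n$ and has $k$ defects ends at a position at most
$$\Lambda(k):=\alpha n+2\sigma\sqrt{kn}+C_1s^3(\sqrt n+kn^{3/8}).$$
Here $C_1=C_1(I)\ge3$.

*Proof.* Such a path has at most $n+2k$ steps, so we may assume $k\le n$. Put $\ell=m=\sqrt n$, $t_i=i\ell$ and $w=s\sqrt\ell$. Let $D$ be an even integer in $[4w,4w+2]$. By (2), with probability at least $1-Ce^{-cs}$,
$$|r_{t,u}(x)-x-\alpha(u-t)|\le w\quad\text{whenever }|x|\le n^3,\ 0\le t\le u\le n,\ u-t\le\ell.\tag{3}$$

For $0\le j\le n$ set $Z_{0j}=jD$, and define recursively
$$X_{ij}=r_{t_{i-1},t_i}(Z_{i-1,j})-Z_{i-1,j}-\alpha\ell,$$
$$Z_{ij}=\max_{j'\le j}\big\{r_{t_{i-1},t_i}(Z_{i-1,j'})+(j-j')D\big\}.$$
Then $Z_{ij}$ is $\mathcal F_{t_i}$-measurable and $Z_{i,j+1}\ge Z_{ij}+D$. Unwinding the recursion gives
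$$Z_{mk}=\alpha n+kD+L_k(X).\tag{4}$$

*Step 1: on the event (3), the path ends at a position at most $Z_{mk}$.*

By induction on $i$, we have $|X_{ij}|\le w$ and $|Z_{ij}-Z_{i-1,j}-\alpha\ell|\le w$. In particular, all positions used below lie in the range of (3). For $t_{i-1}\le t\le t_i$ put
$$c_{ij}(t)=Z_{i-1,j}+\alpha(t-t_{i-1}).$$
Let $\gamma_{ij}$ be the rightmost open path from the half-line $(-\infty,Z_{i-1,j}]\times\{t_{i-1}\}$ to level $t_i$. By (3),
$$c_{ij}(t_i)-w\le\gamma_{ij}(t_i)\le r_{t,t_i}(\gamma_{ij}(t))\le\gamma_{ij}(t)+\alpha(t_i-t)+w.$$
So $\gamma_{ij}(t)\ge c_{ij}(t)-2w$.

Define a set of vertices $A_j$ as follows. On a level $t\in[t_{i-1},t_i)$, it consists of the vertices reached by open paths from the half-line above, together with all vertices to the left of $\gamma_{ij}$. On level $n$, it consists of all positions at most $Z_{mj}$. Thus on every level $t_i$, it consists of all positions at most $Z_{ij}$.

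An open upward step cannot leave $A_j$. Indeed, from the cluster of the half-line such a step stays in the cluster. From a vertex strictly to the left of $\gamma_{ij}$ it lands weakly to the left of $\gamma_{ij}$. In both cases, a step arriving on level $t_i$ lands at a position at most $\gamma_{ij}(t_i)\le Z_{ij}$.

On each level $t\in[t_{i-1},t_i]$, the set $A_j$ contains all positions at most $c_{ij}(t)-2w$, and none larger than $c_{ij}(t)+w$. Since $c_{i,j+1}\ge c_{ij}+D$ and $D\ge3w+2$, every neighbour of $A_j$ in the slab $0\le t\le n$ belongs to $A_{j+1}$. The origin is in $A_0$. So a path with $k$ defects ends in $A_k$, as claimed.

*Step 2: the size of $L_k(X)$.*

Let $\hat X$ be an i.i.d. array with the law of $(r_\ell-\alpha\ell)\mathbf 1\{|r_\ell-\alpha\ell|\le w\}$. If $|X_{ij}|\le w$ for all $j$, the right edges defining $(X_{ij})_j$ are distinct, because $D>2w$. By Lemma 2(a) and (2), the law of $(X_{ij})_j$ given $\mathcal F_{t_{i-1}}$ is therefore within $Ce^{-cs}$ of the law of $(\hat X_{ij})_j$ in total variation. Summing over $i$, the same holds for the whole arrays.

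By (2), $|\mathbf E\hat X_{ij}|\le C$ and $|\operatorname{Var}\hat X_{ij}-\sigma^2\ell|\le C\sqrt\ell$. Centring the array changes $L_k$ by at most $Cm=C\sqrt n$. Apply Lemma 3 to the centred array, with $v=\sigma^2\ell$, $W=2w$, $\delta\le Cn^{3/4}$ and $\beta=n^{-3/8}$. This gives
$$\mathbf EL_k(\hat X)\le2\sigma\sqrt{kn}+Cs^3(\sqrt n+kn^{3/8}).$$
Changing one vector $(\hat X_{ij})_j$ changes $L_k$ by at most $2w$, and $mw^2=s^2n$. So the bounded differences inequality gives
$$\mathbf P\big(L_k(\hat X)>\mathbf EL_k(\hat X)+s^2\sqrt n\big)\le e^{-s^2/2}.$$
A union bound over $k\le n$, together with (4), finishes the proof. ∎

**Proposition 5.** For small $\varepsilon>0$, with constants depending only on $I$,
$$\mu_p(\alpha+\varepsilon,1)\ge a+\frac{\kappa\varepsilon^2}{4\sigma^2}\,(1-C\varepsilon^{1/8}).$$

*Proof.* Fix $n=\lceil\varepsilon^{-8/7}\rceil^2$, and let $N=Jn^2$ with $J\to\infty$. Call a vertex on a level divisible by $n$ *bad* if the conclusion of Lemma 4, translated to that vertex, fails. These events are independent for vertices on different levels.

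Consider sequences $v_1,\dots,v_J$ on distinct levels divisible by $n$, with $\sum_l\|v_l-v_{l-1}\|_1\le6N$ and $v_0=0$. Their number is at most
$$2^{2J}\binom{6N+2J}{2J}\le(Cn^2)^{2J}.$$
The probability that some such sequence is entirely bad is at most $(Cn^4e^{-cs})^J$, which tends to 0. Assume that there is none.

Take any path from the origin to level $N$ that ends within distance 1 of position $(\alpha+\varepsilon)N$. Let $K$ be its number of defects, and suppose $K\le\varepsilon^2N/(4\sigma^2)$. The path then has at most $N+2K\le3N$ steps.

For $0\le i<N/n$, consider the piece of the path that ends at its first visit to level $(i+1)n$ and starts at its last previous visit to level $in$. These pieces occur in order and share no steps. Each has at least $n$ steps, so at most $2K$ steps lie outside them. By our assumption, fewer than $J$ pieces start at a bad vertex.

Let $k_i$ be the number of defects in piece $i$. If its starting vertex is not bad, its displacement is at most $\Lambda(k_i)$. In any case its displacement is at most $n+2k_i\le n+\Lambda(k_i)$. Summing and using Cauchy–Schwarz,
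$$(\alpha+\varepsilon)N-1\le\alpha N+2\sigma\sqrt{KN}+C_1s^3\big(Nn^{-1/2}+Kn^{3/8}\big)+Jn+2K.$$
Both $n^{-1/2}$ and $(K/N)n^{3/8}$ are $O(\varepsilon^{8/7})$, and $Jn=N/n$. Therefore
$$2\sigma\sqrt{K/N}\ge\varepsilon-Cs^3\varepsilon^{8/7}.$$
So with probability tending to 1, every path to the target has at least $N\varepsilon^2(1-C\varepsilon^{1/8})/(4\sigma^2)$ defects. A path to level $N$ with $K$ defects has weight at least $aN+\kappa K$, and the proposition follows. ∎

## 5. The upper bound on the time constant

Fix one of the following two kinds of *jump* from a vertex $(x,t)$.

* **Type I**, with a parameter $h>0$. This is the step to $(x+1,t+1)$. It is available if the edge has weight in $(a,a+h]$, which has probability $q=(1-p)G((a,a+h])$.
* **Type II**, with $h=2a$. This is the zigzag $(x,t),(x+1,t+1),(x+2,t),(x+3,t+1)$. It is available if all three edges are open, which has probability $q=p^3$. Such bypasses are used in [AD].

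In both cases an available jump has excess at most $h$ and uses only edges between levels $t$ and $t+1$. It lands strictly to the right of $r_{t,t+1}(x)$.

A *route* is a sequence of moves, each an open upward step or an available jump. For $0\le t\le u$, let $\xi^j_{t,u}$ be the set of positions on level $u$ at which a route from $(-\infty,0]\times\{0\}$ can end, using at most $j$ jumps, all completed by level $t$. Put $R^j_{t,u}=\max\xi^j_{t,u}$. This variable is $\mathcal F_u$-measurable and nondecreasing in $j$ and $t$, and
$$r_u=R^j_{0,u}\le R^j_{t,u}\le3u.$$

In this section $n$ is large, and the integer $k\ge1$ satisfies
$$k^7s^9\le q\sqrt n.\tag{5}$$
Put $d=6(k+1)s$. Let $\mathcal G$ be the event that $S\le s$, and that every vertex of $[-5n,5n]\times[0,n]$ which starts an open path of length $s$ percolates. By (1), $\mathbf P(\mathcal G^c)\le Ce^{-cs}$.

**Lemma 6.** On $\mathcal G$, for $j\le k$ and $t\le u\le n$, the set $\xi^j_{t,u}$ contains a percolating position $z\ge R^j_{t,u}-d$. Consequently, for $u'\ge u$,
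$$r_{u,u'}(R^j_{t,u}-d)\le R^j_{t,u'}\le r_{u,u'}(R^j_{t,u}).\tag{6}$$

*Proof.* If $u<(k+1)s$, follow an infinite open path from $(-S,0)$. Its position on level $u$ is at least $-s-u\ge3u-d$.

Otherwise take a route ending at $R^j_{t,u}$. Since $R^j_{t,u}\ge-s-u$, the route stays in $[-5n,5n]$. Split its last $(k+1)s$ moves into $k+1$ blocks of $s$ moves. One block has no jump, so its first vertex percolates. Follow the route to that vertex, and then follow an infinite open path. We arrive on level $u$ at a percolating position of $\xi^j_{t,u}$ that is at least $R^j_{t,u}-4(k+1)s$.

The set $\xi^j_{t,u'}$ consists of the positions reached from $\xi^j_{t,u}$ by open paths. So (6) follows from (P). ∎

**Proposition 7.** Under (5), $\ \mathbf ER^k_{n,n}\ge\alpha n+2\sigma\sqrt{kn}-C\sqrt n$.

*Proof.* Put $\Delta=\mathbf E(R^k_{n,n}-r_n)$. By (2) it suffices to show that $\Delta\ge2\sigma\sqrt{kn}-C\sqrt n$. We may therefore assume $\Delta\le2\sigma\sqrt{kn}$. Set
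$$\ell=k^4s^6,\qquad w=s\sqrt\ell=k^2s^4,\qquad m=\lfloor n/\ell\rfloor-1,\qquad t_i=i\ell.$$
Then $d\le w$ and $\ell\le\sqrt n$.

Write $U\preceq V$ if $\|(U-V)_+\|_\rho\le C_\rho e^{-c_\rho s}$ for every $1\le\rho<\infty$. All variables below have $L^\rho$ norms bounded by polynomials in $n$. So an inequality that holds off an event of probability $Ce^{-cs}$ holds in the sense of $\preceq$. The relation is preserved by conditional expectation, and by sums and maxima of polynomially many terms. By Hölder's inequality, such relations between nonnegative variables may be multiplied.

*Step 1: a martingale array.* For $0\le j\le k$ define
$$M_{ij}=\mathbf E[R^j_{t_i,n}\mid\mathcal F_{t_i}],\qquad X_{ij}=\mathbf E[R^j_{t_{i-1},n}\mid\mathcal F_{t_i}]-M_{i-1,j}.$$
The $X_{ij}$ are martingale differences, and $X_{ij}\le M_{ij}-M_{i-1,j}$. Also $M_{ij}$ is nondecreasing in $j$, and $M_{0j}=\mathbf Er_n$. Telescoping along any nondecreasing sequence $(j_i)$ gives $L_k(X)\le M_{mk}-\mathbf Er_n$. Hence
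$$\mathbf EL_k(X)\le\Delta.\tag{7}$$

*Step 2: collisions are rare.* For $1\le j\le k$ let $E_{ij}=\{R^{j-1}_{t_{i-1},t_i}=R^j_{t_{i-1},t_i}\}$. We claim that
$$\sum_{i=1}^m\mathbf P(E_{ij})\le\Delta/q.\tag{8}$$
Write $t=t_{i-1}$ and $u=t_i$. On $E_{ij}$, let $z$ be the common value. Given $\mathcal F_u$, the jump from $(z,u)$ is available with probability $q$.

Suppose it is available. Since $z$ is reached with at most $j-1$ jumps, the landing position belongs to $\xi^j_{u+1,u+1}$. It lies strictly to the right of $\xi^j_{t,u+1}$, which is almost surely an infinite subset of $\xi^j_{u+1,u+1}$. Lemma 2(b), applied given $\mathcal F_{u+1}$, yields
$$2q\,\mathbf P(E_{ij})\le\mathbf E\big(R^j_{u+1,n}-R^j_{t,n}\big)\le\mathbf E\big(R^j_{t_{i+1},n}-R^j_{t_{i-1},n}\big).$$
The right sides sum to at most $2\Delta$, which proves (8).

*Step 3: conditional covariances.* Fix $i$ and keep $t,u$ as above. Put $x_j=R^j_{t,t}$ and $z_j=R^j_{t,u}$. Take conditional expectations in (6) with $u'=n$, first from level $t$ and then from level $u$. With (2), this gives
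$$|M_{i-1,j}-x_j-\alpha(n-t)|\preceq Cd,\qquad\big|\mathbf E[R^j_{t,n}\mid\mathcal F_u]-z_j-\alpha(n-u)\big|\preceq Cd.$$
Hence $|X_{ij}-(z_j-x_j-\alpha\ell)|\preceq Cd$. Also, (6) gives on $\mathcal G$
$$r_{t,u}(x_j-d)\le z_j\le r_{t,u}(x_j).\tag{9}$$

Let $Y_j^-$ and $Y_j^+$ be the left and right sides of (9), each minus its conditional mean given $\mathcal F_t$. Given $\mathcal F_t$, both have the law of $r_\ell-\mathbf Er_\ell$. Let
$$U_j=r_{t,u}(x_j)-r_{t,u}(x_j-d)\ge0.$$
Then $\mathbf E[U_j\mid\mathcal F_t]=d$. By (2) and (9),
$$|X_{ij}-Y_j^\pm|\preceq Cd+U_j,\qquad|Y_j^\pm|+U_j+|X_{ij}|\preceq Cw.$$
In particular $\mathbf E\|X_i\|_\infty^3\le Cw^3$. For any choice of the two signs, we also get
$$\big|\mathbf E[X_{ij}X_{ij'}-Y_j^\pm Y_{j'}^\pm\mid\mathcal F_t]\big|\preceq Cw\,\mathbf E[d+U_j+U_{j'}\mid\mathcal F_t]=3Cwd.\tag{10}$$

For $j=j'$, (2) gives $\mathbf E[(Y_j^+)^2\mid\mathcal F_t]=\sigma^2\ell+O(\sqrt\ell)$.

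For $j<j'$, apply Lemma 2(a) given $\mathcal F_t$. The pair $(Y_j^-,Y_{j'}^+)$ agrees with a conditionally independent pair with the same marginals, except on the event
$$\mathcal C=\{r_{t,u}(x_j-d)=r_{t,u}(x_{j'})\}.$$
Therefore $|\mathbf E[Y_j^-Y_{j'}^+\mid\mathcal F_t]|\preceq Cw^2\,\mathbf P(\mathcal C\mid\mathcal F_t)$. On $\mathcal C\cap\mathcal G$, (9) forces $z_j=z_{j+1}=\dots=z_{j'}$, so $E_{ij'}$ occurs. Combining these bounds with (10),
$$\max_{j,j'}\big|\mathbf E[X_{ij}X_{ij'}\mid\mathcal F_t]-\sigma^2\ell\,\mathbf 1_{j=j'}\big|\preceq Cwd+Cw^2\sum_{j=1}^k\mathbf P(E_{ij}\mid\mathcal F_t).$$

*Step 4: conclusion.* We apply Lemma 3 with $v=\sigma^2\ell$ and $W=Cw$. By Step 3, (8) and (5),
$$\delta\le Cmwd+\frac{Cw^2k\Delta}{q}\le\frac{Cn}{ks}+\frac{Ck^{11/2}s^8\sqrt n}{q}\le\frac{Cn}{ks}.$$
Take $\beta=ks/\sqrt n$. Up to constants, the five error terms in Lemma 3 are at most
$$\sqrt n,\qquad k^3s^4,\qquad\sqrt n,\qquad\sqrt n,\qquad k^4s^8.$$
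All are $O(\sqrt n)$ by (5). Since $m\ell\ge n-2\sqrt n$, we obtain $\mathbf EL_k(X)\ge2\sigma\sqrt{kn}-C\sqrt n$. Now use (7). ∎

It remains to join routes in successive slabs. We do this at almost no cost, which is needed for Theorem C.

**Proposition 8.** There is $C_0=C_0(I)$ such that, if $n$ is large, (5) holds and $2\sigma\sqrt k\ge C_0$, then
$$\mu_p\Big(\alpha+\frac{2\sigma\sqrt k-C_0}{\sqrt n},\,1\Big)\le a+\frac{hk+C'e^{-cs}}{n}.$$
The constant $C'$ depends only on $I$ and the mean of $G$.

*Proof.* Put $V_0=0$. Given $V_i$, consider the routes from $(-\infty,V_i-d]\times\{in\}$ to level $(i+1)n$ with at most $k$ jumps. Let $V_{i+1}$ be their rightmost final position, and let $\pi_i$ be a route attaining it. The increments $V_{i+1}-V_i$ are i.i.d. copies of $R^k_{n,n}-d$. Let $n'=n-(k+1)s$, and let $y_i$ be the vertex of $\pi_i$ after $n'$ moves.

Call $i\ge1$ *good* if all of the following hold:

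1. The translate of $\mathcal G$ to $(V_{i-1}-d,(i-1)n)$ occurs.
2. $r_{in,(i+1)n}(V_i-d)\ge V_i+d$.
3. Some open path from $[V_i,\infty)\times\{in\}$ reaches level $in+n'$ at a position at most $V_i$.

By (1) and reflection symmetry, $i$ is good with probability at least $1-Ce^{-cs}$.

Suppose $i$ is good. By the proof of Lemma 6, an open path leads from a vertex of $\pi_{i-1}$, at or after $y_{i-1}$, to a percolating vertex $(z,in)$ with $V_i-d\le z\le V_i$. By condition 3 and the mirror image of (P), an open path from $(z,in)$ reaches level $in+n'$ at a position at most $V_i$.

This last path starts weakly to the right of $\pi_i$. By condition 2, the position of $y_i$ is at least $V_{i+1}-3(k+1)s>V_i$. So by planarity the path meets $\pi_i$ before $y_i$. We have thus linked $\pi_{i-1}$ to $\pi_i$ with zero excess.

Suppose $i$ is not good. Then link the end of $\pi_{i-1}$ to the start of $\pi_i$ along the edges between levels $in$ and $in+1$. The link lies within the first
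$$Q_i=V_i-r_{in,(i+1)n}(V_i-d)+3n$$
such edges to the left of $(V_i,in)$, and $\|Q_i\|_2\le Cn$. Condition on $\mathcal F_{in}$ and on the set of all open edges. This determines $V_i$, $Q_i$ and whether $i$ is good. Each weight above level $in$ then has conditional mean at most the mean of $G$. By Cauchy–Schwarz, the expected excess of link $i$ is at most $C'e^{-cs}$.

Link the origin to the start of $\pi_0$ in the same way, at finite expected cost. Each route $\pi_i$ is entered before $y_i$ and left at or after $y_i$. So the links and parts of routes concatenate into a path, and each part of a route has excess at most $hk$. Therefore
$$\mathbf E\,T(0,(V_M,Mn))\le M(an+hk+C'e^{-cs})+C'n.$$
Divide by $M$ and let $M\to\infty$. The law of large numbers, the shape theorem and Fatou's lemma give
$$\mu_p(\mathbf ER^k_{n,n}-d,\ n)\le an+hk+C'e^{-cs}.$$
Now use Proposition 7, the bound $d\le\sqrt n$, and the monotonicity of $\mu_p(\cdot,1)$ on $[0,\infty)$. ∎

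## 6. Proofs of the theorems

In this section constants may also depend on $a$, $G$ and the other fixed parameters.

**Proof of Theorem B.** The lower bound is Proposition 5.

For the upper bound, fix $h>\kappa$. One of the two types of jump has excess at most $h$, with $q$ bounded below on $I$. If $G(\{b\})>0$ or $b\ge3a$, this is also true for $h=\kappa$. Take
$$k=\lceil\varepsilon^{-1/7}\rceil,\qquad n=\big\lfloor(2\sigma\sqrt k-C_0)^2/\varepsilon^2\big\rfloor.$$
Then $\sqrt n$ is of order $k^{15/2}$, so (5) holds for small $\varepsilon$. Proposition 8 and monotonicity give
$$\mu_p(\alpha+\varepsilon,1)\le a+\frac{h\varepsilon^2}{4\sigma^2}\big(1+O(k^{-1/2})\big)=a+\frac{h\varepsilon^2}{4\sigma^2}+O(\varepsilon^{2+1/14}),$$
uniformly on $I$. Take $h=\kappa$ when this is allowed. Otherwise let $\varepsilon\downarrow0$ and then $h\downarrow\kappa$. ∎

**Proof of Theorem A.** For $p\ge p_0$ we have $f_{p_0}(p)=a$. For $p<p_0$ put $\varepsilon=\alpha(p_0)-\alpha(p)$, so that $f_{p_0}(p)=\mu_p(\alpha(p)+\varepsilon,1)$. By Lemma 1,
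$$\varepsilon=\alpha'(p_0)(p_0-p)+O((p_0-p)^2),\qquad\sigma(p)=\sigma(p_0)+O(p_0-p).\tag{11}$$
The expansion now follows from the uniform estimate in Theorem B. Its coefficient is positive because $\alpha'(p_0)\ge2$.

The expansion shows that $f_{p_0}'(p_0)=0$. If $f_{p_0}''(p_0)$ existed, it would be 0, since $f_{p_0}$ is constant to the right of $p_0$. Taylor's theorem would then give $f_{p_0}(p)-a=o((p_0-p)^2)$, contradicting the expansion. ∎

**Proof of Theorem C.** Fix $0<\eta<1/\theta$.

For the upper bound, fix $k$ such that $2\sigma\sqrt k-C_0\ge1$ on $I$. Take $n=\lfloor\varepsilon^{-2}\rfloor$, and use jumps of type I with $h=\varepsilon^{1/\theta-\eta}$. Then $q\sqrt n=\varepsilon^{-\theta\eta+o(1)}$, so (5) holds for small $\varepsilon$. Proposition 8 gives
$$\mu_p(\alpha+\varepsilon,1)-a\le C\varepsilon^{2+1/\theta-\eta}.$$

For the lower bound take $h=\varepsilon^{1/\theta+\eta}$. Lower every weight in $[a,a+h]$ to $a$, and every other weight to $a+h$. This gives a two-valued model with parameter
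$$p'=p+(1-p)G((a,a+h])=p+o(\varepsilon).$$
By Lemma 1, $\alpha(p)+\varepsilon\ge\alpha(p')+\varepsilon/2$ for small $\varepsilon$. Apply Proposition 5 to the new model, on an interval slightly larger than $I$. Its constants do not depend on $h$, so
$$\mu_p(\alpha(p)+\varepsilon,1)-a\ge ch\varepsilon^2=c\,\varepsilon^{2+1/\theta+\eta}.$$
Since $\eta$ is arbitrary, the first claim follows. The claim about $f_{p_0}$ then follows from (11). ∎

## References

[AD] A. Auffinger, M. Damron, Differentiability at the edge of the percolation cone and related results in first-passage percolation, *Probab. Theory Related Fields* 156 (2013), 193–227.

[Ah] D. Ahlberg, Convergence towards an asymptotic shape in first-passage percolation on cone-like subgraphs of the integer lattice, arXiv:1107.2280.

[Ba] Yu. Baryshnikov, GUEs and queues, *Probab. Theory Related Fields* 119 (2001).

[CD] J. T. Cox, R. Durrett, Some limit theorems for percolation processes with necessary and sufficient conditions, *Ann. Probab.* 9 (1981).

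[Ch] S. Chatterjee, A simple invariance theorem, preprint (2005).

[D] R. Durrett, Oriented percolation in two dimensions, *Ann. Probab.* 12 (1984), 999–1040.

[DL] R. Durrett, T. M. Liggett, The shape of the limit set in Richardson's growth model, *Ann. Probab.* 9 (1981).

[GTW] J. Gravner, C. A. Tracy, H. Widom, Limit theorems for height fluctuations in a class of discrete space and time growth models, *J. Stat. Phys.* 102 (2001).

[JRS] C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433.

[K] T. Kuczek, The central limit theorem for the right edge of supercritical oriented percolation, *Ann. Probab.* 17 (1989), 1322–1332.

[Mc] R. Marchand, Strict inequalities for the time constant in first passage percolation, *Ann. Appl. Probab.* 12 (2002).

[Mt] J. B. Martin, Limiting shape for directed percolation models, *Ann. Probab.* 32 (2004).

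[O] OpenAI, Strict convexity and differentiability of the planar exponential first-passage limit shape, preprint (2026), github.com/openai/math.

[RVV] J. Ransford, B. Vető, B. Virág, The dynamical Seppäläinen–Johansson model and the Brownian web landscape, arXiv:2611.16599.

[SS] A. Sarkar, R. Sun, Brownian web in the scaling limit of supercritical oriented percolation in dimension 1+1, arXiv:1108.1258.

[Su] T. Suidan, A remark on a theorem of Chatterjee and last passage percolation, *J. Phys. A* 39 (2006).

[TW] C. A. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994).

[VV] B. Vető, B. Virág, The geometry of coalescing random walks, the Brownian web distance and KPZ universality, arXiv:2305.15246.

[YZ] J. E. Yukich, Y. Zhang, Singularity points for first passage percolation, *Ann. Probab.* 34 (2006), 577–592.
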